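\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\OPT{\textsf{OPT}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of the $4/3$ bound for the stable matching problem with ties of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preferences contain ties of size two, computing a largest stable matching is $\mathcal{NP}$-hard. Chiang and Pashkovich proved that an algorithm of Huang and Kavitha approximates this problem within a factor of $4/3$. Their proof, like its later extension to larger ties, requires a detailed study of augmenting paths. In this paper, we prove the same theorem for the same algorithm by summing one inequality over the edges of an optimal matching. No augmenting paths are needed.
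\end{abstract}

\section{Introduction}

An instance of the stable matching problem consists of a bipartite graph $G=(A\cup B,E)$, whose nodes are called men ($A$) and women ($B$), and of a ranking of the neighbors $N(c)$ for each person $c$. Neighbors of equal rank form a \emph{tie}, and any neighbor is better than being unmatched. An edge $(a,b)$ is a \emph{blocking pair} for a matching if both $a$ and $b$ strictly prefer each other to what the matching gives them. A matching without blocking pairs is \emph{stable}.

A stable matching can always be found by breaking the ties and running the algorithm of Gale and Shapley~\cite{GS}. Finding one of maximum cardinality is $\mathcal{NP}$-hard already for ties of size two~\cite{Manlove}, and under the Unique Games Conjecture this case admits no constant approximation factor below $4/3$~\cite{Yanagisawa}. For arbitrary ties, the factor $3/2$ is achievable~\cite{Kiraly13,McDermid,Paluch}.

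For ties of size two, Huang and Kavitha~\cite{HK} designed an algorithm and bounded its approximation factor by $10/7$. Chiang and Pashkovich~\cite{CP} showed that the exact factor of this algorithm is $4/3$. Koenemann, Pashkovich and Tofigzade~\cite{KPT} then extended both the algorithm and the analysis, obtaining the factor $(3L-2)/(2L-1)$ for ties of size at most $L$.

\subsection*{Our Contribution}

We give a short proof of the theorem of Chiang and Pashkovich, valid for every execution of the algorithm of Huang and Kavitha.

The analyses in~\cite{CP} and~\cite{KPT} assign costs to nodes and bound the cost of each connected component in the union of the output matching $M$ and an optimal matching $\OPT$. Most of their work goes into the $M$-augmenting paths. We never form this union. Instead we count two kinds of objects: the proposals held at the end of the algorithm, and the people who take part in two of them. There are at most $2|M|$ objects of each kind. \emph{We show that every edge of $\OPT$ has at least three of these objects to itself}, and so $3|\OPT|\leq 4|M|$.

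Our rule for assigning proposals to edges grew out of the ``bad inputs'' and ``bad outputs'' of~\cite{CP,KPT}, but no lemma of these papers is assumed. The Appendix compares the arguments. It also shows that the same count, applied to a variant of a construction of Yokoi~\cite{Yokoi}, gives the factor $(3L-2)/(2L-1)$, even with respect to the linear programming relaxation. The proof of the main theorem does not depend on the Appendix.

\section{Algorithm by Huang and Kavitha}
\label{sec:algorithm}

We recall the algorithm of~\cite{HK} in the form analyzed in~\cite{CP}. All ties have size at most two. We write $a>_b a'$ if $b$ strictly prefers $a$ to $a'$, $a\simeq_b a'$ if she ranks them equally, and $a\geq_b a'$ if either holds. The notation for the preferences of men is analogous. The algorithm first processes proposals, one at a time, and then extracts a matching from those that are held. All choices left open below are arbitrary.

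\subsubsection*{Proposals}

Every man owns two proposals. He has a \emph{status}, which starts as \emph{basic} and may rise to \emph{$1$-promoted} and then to \emph{$2$-promoted}; in the last two cases we call him \emph{promoted}. (Promotion is due to Kir\'aly~\cite{Kiraly11}.) His \emph{rejection history} is the set of women who have rejected him in his current status.

A man sends each new or rejected proposal to a best woman on his list outside his rejection history. When the history contains his entire list, he moves to the next status and the history is emptied. If he is already $2$-promoted, he stops proposing instead.

\subsubsection*{Proposals' Acceptance}

A woman holding fewer than two proposals accepts any proposal she receives. When a woman $b$ holding two proposals receives a third, she gives up one of the three by the first of the following steps that is possible.

\begin{itemize}
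\item \emph{Bounce step:} One of the three comes from a man $\alpha$, and a woman $\beta\neq b$ with $\beta\simeq_\alpha b$ holds fewer than two proposals. Then this proposal moves to $\beta$.

\item \emph{Forward step:} Two of the three come from a man $\alpha$, and a woman $\beta\neq b$ with $\beta\simeq_\alpha b$ is outside his rejection history. Then one of these two is sent to $\beta$, who treats it as a newly received proposal.

\item \emph{Rejection step:} The woman $b$ rejects a proposal that is superior to neither of the other two. Here a proposal of $a$ is \emph{superior} to a proposal of $a'$ if $a>_b a'$, or if $a\simeq_b a'$ and $a$ currently has a higher status than $a'$. In addition there is a \emph{special rule}: if the three proposals come from two tied men of equal status, she rejects a proposal of the man who owns two of them.
\end{itemize}
Bouncing and forwarding do not count as rejections.

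\subsubsection*{The output matching}

The proposals end when every man either has both proposals held or has stopped. Let $G'=(A\cup B,E')$ be the multigraph with one edge $(a,b)$ for each proposal of $a$ that $b$ holds at this point. Its degrees are at most two. The output $M$ is a maximum cardinality matching of $G'$ that covers every node of degree two.

\begin{theorem}[\cite{HK}]
The algorithm terminates after $O(|E|)$ proposals, and $M$ is stable in $G$.
\end{theorem}

\section{Tight Analysis}
\label{sec:analysis}

Fix an execution of the algorithm and a maximum cardinality stable matching $\OPT$. As in~\cite{CP}, a person is \emph{successful} if his or her degree in $G'$ is two, and a woman is \emph{popular} if she ever rejected a proposal. The following facts can be read off from the rules.

\begin{remark}\label{rem:rules}
Let $(a,b)\in E$.
\begin{enumerate}[label=(\alph*)]
\item The number of proposals held by $b$ never drops. In particular, if $b$ is popular, then she is successful.
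\item If $a$ is unsuccessful, then $b$ rejected him while he was promoted.
\item If $b$ never rejected $a$, then $a$ stays basic and his proposals go only to women $b'\geq_a b$.
\end{enumerate}
\end{remark}

The \emph{suitors} of a woman are the men whose proposals she currently holds, counted with multiplicity.

\begin{lemma}\label{lem:suitors}
After a woman's first rejection, her suitors change only in her rejection steps.
\end{lemma}

\begin{proof}
Suppose that the suitors of $b$ have not changed since her latest rejection, and that a third proposal arrives. Their proposals could not be bounced at that rejection, so by Remark~\ref{rem:rules}(a) they cannot be bounced now. Thus a bounce step can remove only the new proposal.

Forwarding a proposal of $\alpha$ changes the suitors only if both suitors are $\alpha$. But then $b$ has held both proposals of $\alpha$ since that rejection. His rejection history is therefore unchanged, and forwarding is impossible now, as it was then.
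\end{proof}

\subsection{Claims}

Each edge $(a,b)$ of $G$ \emph{claims} some edges of $G'$, according to the following rule.
\begin{itemize}
\item If $b$ never rejected $a$, it claims every edge $(a,b')$ of $G'$ such that
\[
b'=b,\quad\text{or}\quad b'>_a b,\quad\text{or}\quad b'\text{ is not popular}.
\]
\item If $b$ rejected $a$, it claims every edge $(a',b)$ of $G'$ such that
\[
a'=a,\quad\text{or}\quad a'>_b a,\quad\text{or}\quad a'\text{ is promoted at the end}.
\]
\end{itemize}
Parallel edges of $G'$ are counted separately.

\begin{lemma}\label{lem:disjoint}
No edge of $G'$ is claimed by two edges of $\OPT$.
\end{lemma}

\begin{proof}
Suppose that two edges of $\OPT$ claim $(a,b)$. Being disjoint, they have the form $(a,b')$ and $(a',b)$ with $b'\neq b$ and $a'\neq a$. The first makes its claim at the man, so $b'$ never rejected $a$, and $a$ is basic. The second makes its claim at the woman, so $b$ rejected $a'$, and $b$ is popular. The only remaining grounds for the two claims are $b>_a b'$ and $a>_b a'$. Hence $(a,b)$ blocks $\OPT$, a contradiction.
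\end{proof}

\begin{lemma}\label{lem:three}
Every edge $(a,b)$ of $G$ has a successful endpoint and claims at least one edge of $G'$. If it claims only one, then both endpoints are successful.
\end{lemma}

\begin{proof}
We follow the two cases of the rule:
\begin{enumerate}[label=\roman*.]
\item $b$ never rejected $a$.
\item $b$ rejected $a$.
\end{enumerate}

In Case~(i), by Remark~\ref{rem:rules}, $a$ is successful and both his edges in $G'$ lead to women at least as good as $b$. Suppose that one of them, $(a,b')$, is not claimed. Then $b'\neq b$, $b'\simeq_a b$, and $b'$ is popular. By Lemma~\ref{lem:suitors}, $b'$ kept a proposal of $a$ at her last rejection. She could not bounce it to $b$, so $b$ is successful. If the other edge of $a$ were not claimed either, it would also lead to $b'$, because ties have size two. Then $b'$ would have had both proposals of $a$ at her last rejection, and forwarding one to $b$ would have been possible. So the other edge is claimed.

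In Case~(ii), $b$ is successful. Call a proposal \emph{strong} if it comes from $a$, from a man $a'>_b a$, or from a currently promoted man $a'\simeq_b a$. Strong proposals stay strong, and those that $b$ holds at the end are claimed. Consider the last step in which $b$ rejects a strong proposal, say $p$. By Lemma~\ref{lem:suitors}, the number of strong proposals she holds never drops after this step. So we are done if she keeps two strong proposals in it.

Suppose that she keeps a proposal that is not strong, from a man $a'$. Since $p$ is not superior to it, $a'$ must be a basic man with $a'\neq a$ and $a'\simeq_b a$, and $p$ must come from $a$, who is still basic. As $b$ never rejects $a$ again, $a$ is successful by Remark~\ref{rem:rules}(b). If the other kept proposal were not strong either, it would also come from $a'$, because ties have size two. The special rule would then have forbidden the rejection of $p$. So the other kept proposal is strong, and at least one edge is claimed.
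\end{proof}

\subsection{The approximation factor}

\begin{theorem}\label{thm:main}
$3|\OPT|\leq 4|M|$.
\end{theorem}

\begin{proof}
Let $S$ be the set of successful people. Since $M$ covers $S$, we have $|S|\leq 2|M|$. The graph $G'$ consists of paths and even cycles, so $E'$ splits into two matchings and $|E'|\leq 2|M|$.

For $e\in E$, let $s(e)$ be the number of successful endpoints of $e$, and let $c(e)$ be the number of edges that $e$ claims. Lemma~\ref{lem:three} says that $s(e)+c(e)\geq 3$. The edges of $\OPT$ share no endpoints, and by Lemma~\ref{lem:disjoint} they share no claimed edges. Therefore
\[
3|\OPT|\leq\sum_{e\in\OPT}\bigl(s(e)+c(e)\bigr)\leq |S|+|E'|\leq 4|M|\,.\qedhere
\]
\end{proof}

For completeness, we include the instance from~\cite{CP} on which equality is attained.

\begin{example}[\cite{CP}]
Consider the following preference lists, written from best to worst with ties in parentheses:
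\[
\begin{array}{ll@{\qquad\qquad}ll}
a_0: & b_0               & b_0: & (a_1\ a_3)\ a_0\\
a_1: & (b_0\ b_1)        & b_1: & (a_1\ a_2)\\
a_2: & (b_1\ b_3)\ b_2   & b_2: & a_2\\
a_3: & (b_0\ b_3)        & b_3: & (a_2\ a_3)
\end{array}
\]
Here $|\OPT|=4$, and some execution of the algorithm gives $|M|=3$.
\end{example}

\begin{proof}
The four edges $(a_i,b_i)$ form a stable matching, since every other edge has an endpoint who ties it with his or her matching edge. Now run the algorithm as follows.
\begin{itemize}
\item $a_1$ and then $a_3$ propose twice to $b_0$. She bounces a proposal of $a_1$ to $b_1$ and a proposal of $a_3$ to $b_3$.
\item $a_2$ proposes twice to $b_1$. She bounces his second proposal to $b_3$.
\item $b_0$ rejects $a_0$ until he stops.
\end{itemize}
The edges of $G'$ form a cycle of length six, so $|M|=3$.
\end{proof}

\section*{Appendix}

\subsection*{Comparison with Related Works}

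\subsubsection*{Shared Ideas}

The plan of distributing at most $4|M|$ units, three for each edge of $\OPT$, comes from~\cite{CP}. Lemma~\ref{lem:disjoint} is the counterpart of the lemma in~\cite{CP,KPT} that no edge is both a bad input and a bad output, and outputs to unpopular women already count as bad in~\cite{KPT}. The consequences of bouncing, forwarding and the special rule that we derive in Lemma~\ref{lem:three} also appear, in similar forms, within the case analysis of~\cite{CP}.

\subsubsection*{Why No Paths Are Needed}

In~\cite{CP}, edges of $M$ are neither inputs nor outputs, so their charge always stays evenly divided between their endpoints. The first $\OPT$-edge of an augmenting path may then receive only two units. The missing unit is found by an induction along the path, with separate case analyses for its interior and its end. Short augmenting paths are excluded by a lemma of~\cite{HK}, and the other types of components are treated separately. The analysis in~\cite{KPT} is also organized by components.

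Our count differs in two ways. First, every proposal can be claimed, whether or not it lies in $M$. Second, each edge $(a,b)$ makes all its claims at one endpoint, determined by whether $b$ rejected $a$. With these choices no edge falls short, so nothing has to be recovered elsewhere. The matching $M$ enters only through the two inequalities $|S|\leq 2|M|$ and $|E'|\leq 2|M|$.

\subsection*{Larger Ties}

Suppose now that ties have size at most $L$. We recover the factor of~\cite{KPT} with a different algorithm. It combines the use of $L$ proposals per person~\cite{HK,KPT} with the three types of edge copies introduced by Yokoi~\cite{Yokoi}. Cs\'aji, Kir\'aly and Yokoi~\cite{CKY} used such copies to obtain the factor $3/2$ with respect to the linear programming relaxation. The feasible region $P$ of this relaxation consists of the vectors $w\in\mathbb{R}^E_{\geq0}$ with total weight at most one at each node and with
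\[
\sum_{b'\geq_a b}w_{ab'}+\sum_{a'\geq_b a}w_{a'b}-w_{ab}\geq 1\qquad\text{for all }(a,b)\in E\,.
\]
It contains the incidence vector of every stable matching. Subtracting this inequality from the sum of the constraints at $a$ and $b$ gives
\begin{equation}\label{eq:worse}
w_{ab}+\sum_{b'<_a b}w_{ab'}+\sum_{a'<_b a}w_{a'b}\leq 1\,.
\end{equation}

\subsubsection*{Algorithm}

Replace each edge $e$ by $3L$ parallel copies $x_e^i$, $y_e^i$, $z_e^i$, $i=1,\ldots,L$. A man ranks his copies by going through his ties from best to worst, regarding an untied edge as a tie of size one. For each tie he lists all its $x$-copies, then its copies $y^1_e$, and then its other $y$-copies. After the last tie he lists all his $z$-copies. A woman does the same with $x$ and $z$ exchanged. The order within each group is arbitrary.

Run the algorithm of Gale and Shapley with capacity $L$: a man offers the next copy on his list whenever fewer than $L$ of his copies are held, and a woman holds the best $L$ copies offered so far. Let $H$ be the final set of held copies, and let $S$ be the set of nodes of degree $L$ in $H$. A copy outside $H$ was either rejected or never offered. Hence it is \emph{dominated} at one of its endpoints: this endpoint lies in $S$ and prefers all its copies in $H$.

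By K\H{o}nig's edge-coloring theorem, the bipartite multigraph $H$ splits into $L$ matchings, which can be found in polynomial time. Each of them covers $S$. Output a largest one, viewed as a matching $M$ of $G$. Thus $|S|\leq 2|M|$ and $|H|\leq L|M|$.

\subsubsection*{Analysis}

\begin{theorem}\label{thm:L}
The matching $M$ is stable, and every $w\in P$ satisfies
\[
(2L-1)\sum_{e\in E}w_e\leq(3L-2)|M|\,.
\]
\end{theorem}

\begin{proof}
Let $e\in E$. If all $L$ copies $y_e^i$ lie in $H$, then $e\in M$. Otherwise one of them is dominated at an endpoint, and $M$ covers this endpoint by an edge at least as good as $e$. So $M$ is stable.

Let $e$ claim the following members of $H$: the $x$-copies at its man, the $z$-copies at its woman, its own $y$-copies, and the $y$-copies of edges that one of its endpoints strictly prefers to $e$. The edges claiming a fixed copy have total weight at most one. This follows from the node constraints for $x$-copies and $z$-copies, and from~\eqref{eq:worse} for $y$-copies.

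Let $s(e)$ count the endpoints of $e$ in $S$, and let $c(e)$ count the copies it claims. We show that
\begin{equation}\label{eq:count}
(L-1)s(e)+c(e)\geq 2L-1\,.
\end{equation}
Suppose that an endpoint of $e$ is outside $S$, by symmetry the woman. Then some $x_e^i$ is outside $H$ and is dominated at the man. He lies in $S$ and $e$ claims all his $L$ copies in $H$, which gives~\eqref{eq:count}. If $s(e)=2$, we need only $c(e)\geq1$, which is clear when $y_e^1\in H$. Otherwise $y_e^1$ is dominated at an endpoint. Of the $L$ copies in $H$ at this endpoint, at most $L-1$ have the form $y_f^1$ with $f\neq e$ tied with $e$, and all the others are claimed by $e$.

Multiplying~\eqref{eq:count} by $w_e$ and summing over $E$, we obtain
\[
(2L-1)\sum_{e\in E}w_e\leq(L-1)|S|+|H|\leq(3L-2)|M|\,.\qedhere
\]
\end{proof}

For ties of size at most $L$, the integrality gap of the relaxation is known to be at least $(3L-2)/(2L-1)$; see~\cite{IMY} and the discussion in~\cite{KPT}. The guarantee in~\cite{KPT} is stated with respect to $\OPT$. Since Theorem~\ref{thm:L} holds for every $w\in P$, it shows that this lower bound is the exact value of the gap.

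\end{document}
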